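# Ageing Can Change the Front Velocity of Mortal Lévy Walkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The front of a growing population of mortal Lévy walkers has been argued to move at a velocity that is independent of ageing (time lag). We determine when this is true. We derive the front velocity for arbitrary running time distributions, arbitrary forward motion within a run and arbitrary lags, with or without saturation of births. For walkers of constant speed we obtain a necessary and sufficient condition for invariance. It holds for all heavy-tailed running times and fails for some light-tailed ones. For superdiffusive walkers whose speed varies within a run, invariance holds for all birth and stopping rates if and only if each run is fastest at its start. With uniform acceleration and slow reactions, equilibration doubles the front velocity. We also find the front trajectory when the lag is comparable to the observation time. For walkers that wait and then jump, equilibration can turn a finite velocity into exponential acceleration.

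## I. INTRODUCTION

Bacteria, crawling cells and intracellular cargo often move in long persistent runs and are commonly modelled as Lévy walkers [1]. They are seldom observed from the instant a run begins, and they do not move forever. Stage [2] studied these two complications together and showed that a stopping rate $\theta$ tempers the mean squared displacement (MSD) of aged walkers. That work proposed separating natural death from experimental artefacts by comparing the MSD with the front velocity of a reproducing population.

The proposal relies on the front velocity being unaffected by ageing. The argument in [2] treats walkers of constant speed and two particular lags. It notes that the lag enters through terms proportional to $e^{-\theta t}$, which vanish under hyperbolic scaling. However, a front invading empty space is steered by densities that are themselves exponentially small. A few aged walkers far ahead of the bulk may found colonies before the bulk arrives.

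In this work we compute the outcome of that competition exactly. We prove the conclusion of [2] in the cases considered there, and we show that it fails for other lags and for other standard Lévy walks.

### What Does a Lag Change?

A *run* has a duration $T>0$ with density $\psi$, survival probability $\Psi$ and turning rate $\beta=\psi/\Psi$. Its direction is chosen by an independent fair coin. After a time $s\le T$ the walker has covered a distance $D(s)$, where $D$ is nondecreasing, $D(0)=0$, and $D$ may be random and depend on $T$. Successive runs are independent and identically distributed.

The choice $D(s)=vs$ is the model of [2]. The variable-speed walks of [4,5] and the jump model of [6] are also included.

A *lag* is a probability distribution $f$ for the running time $\tau$ at $t=0$. Given $\tau$, the current run is conditioned on $T>\tau$. Its remainder has duration $T_1=T-\tau$ and distance function $D_1(s)=D(\tau+s)-D(\tau)$. The lags of [2] are

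$$
f(\tau)=\delta(\tau-\tau_0)\quad\text{(fixed)},\qquad f(\tau)=\Psi(\tau)/\langle T\rangle\quad\text{(equilibrated)}. \tag{1}
$$

We write $X_f(t)$ for the displacement of a lagged walker and $X_0(t)$ for that of an unlagged one.

The front velocity of unlagged Lévy walkers was obtained by Hamilton–Jacobi methods in [3]. Rigorous spreading speeds for integral equations of the type used below are due to Diekmann [7] and Thieme [8] (see also [9]), under decay conditions on the initial source. Faye, Roquejoffre and Zhang [10] recently located the front of an age-structured model to within $O(1)$, for bounded ages and localised data. In these results the velocity does not depend on the initial state.

Two mechanisms that make fronts faster are known: slowly decaying initial profiles [11,12], and a fast, exponentially rare component that feeds a growing one [13–15]. Our variational formulas are close in spirit to those of Biggins [14]. Our contribution is to show that a time lag alone can activate these mechanisms, even from a step profile, and to give the exact conditions and velocities.

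Section II derives the general velocity formula, and Section III applies it to particular runs and lags. Section IV treats superdiffusive walkers of varying speed, including lags comparable to the observation time. Section V discusses the consequences, and the Appendix proves the main lemma.

## II. GENERAL DESCRIPTION OF THE FRONT

Let $\rho(x,t)$ be the mean density of moving walkers, which initially equals $\rho_0>0$ for $x\le0$ and vanishes for $x>0$. Walkers stop at rate $\theta>0$ and are born at rate $\eta F(\rho)$, with $\eta>\theta$. A newborn starts a new run in a random direction, as in Model B of [3] and the bulk description of [2].

We take $F$ nondecreasing and Lipschitz, with $0\le F(\rho)\le\rho$ and $F(\rho)/\rho\to1$ as $\rho\to0$. This covers the linear case of [2] and saturating births such as $F=\rho/(1+\rho)$.

A walker present at time $t$ is either an original one or was born a time $s$ earlier. Hence

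$$
\begin{aligned}
\rho(x,t)&=g(x,t)+\eta\int_0^te^{-\theta s}\big\langle F\big(\rho(x-X_0(s),t-s)\big)\big\rangle\,ds,\\
g(x,t)&=\rho_0e^{-\theta t}\,\mathbb P(X_f(t)\ge x).
\end{aligned}\tag{2}
$$

We abbreviate this as $\rho=g+k*F(\rho)$, where $k(ds,dy)=\eta e^{-\theta s}\mathbb P(X_0(s)\in dy)\,ds$.

Iteration from zero gives an increasing sequence. It converges to the unique solution that is bounded on bounded time intervals. Consequently $\rho$ is nonincreasing in $x$ and lies below every nonnegative supersolution, in particular below the linear solution $\sum_{n\ge0}k^{*n}*g$.

Fix any level $\rho_c>0$ such that $\eta F(\rho)>\theta\rho$ on $(0,\rho_c]$. The front position is

$$\ell(t)=\sup\{x:\rho(x,t)\ge\rho_c\}.$$

### Transforms and Seeds

Throughout, $z=h+\theta$. Define

$$
A(h,p)=\Big\langle\int_0^Te^{-zs}\cosh pD(s)\,ds\Big\rangle,\qquad B(h,p)=\big\langle e^{-zT}\cosh pD(T)\big\rangle, \tag{3}
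$$

and define $A_f,B_f$ in the same way from $(T_1,D_1)$. Summing over the number of completed runs gives

$$
\begin{aligned}
\hat k(h,p)&:=\eta\int_0^\infty e^{-zs}\langle e^{pX_0(s)}\rangle\,ds=\eta A\sum_{n\ge0}B^n,\\
\hat g(h,p)&:=\int_0^\infty e^{-zs}\langle e^{pX_f(s)}\rangle\,ds=A_f+B_f\,\hat k/\eta .
\end{aligned}\tag{4}
$$

The Hamiltonian and the usual front velocity are

$$
H(p)=\inf\{h:\hat k\le1\}=\inf\{h:\eta A+B\le1\},\qquad u_0=\inf_{p>0}\frac{H(p)}p, \tag{5}
$$

with $\inf\emptyset=\infty$. Since $\hat k$ is jointly convex and even in $p$, the function $H$ is convex and even, with $H(p)\ge H(0)=\eta-\theta$. For $h>H(p)$ we have $\hat k<1$, so that $\hat g<\infty$ exactly when $A_f+B_f<\infty$.

We measure the original walkers that have passed $y$ around time $s$ by

$$
W_f(y,s)=\int_s^{s+1}e^{-\theta s'}\,\mathbb P(X_f(s')\ge y)\,ds'. \tag{6}
$$

They act as a seed, whose growth is described by the following lemma.

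**Lemma.** *Suppose $H(p)\ge wp+\gamma$ for all $p\ge0$, and let $0<\epsilon<\gamma$. There is a constant $C$, independent of $f,y,s$ and $a$, such that $W_f(y,s)\ge e^{-a}$ implies*

$$
\ell(s+t)\ge y+(w-\epsilon)t-C\qquad\text{for all }t\ge C+\frac a{\gamma-\epsilon}. \tag{7}
$$

### The Velocity for an Arbitrary Lag

**Theorem 1.** *For every run distribution and every lag, $\liminf_{t\to\infty}\ell(t)/t\ge u_0$ and*

$$
\limsup_{t\to\infty}\frac{\ell(t)}t=u_f:=\inf\Big\{\frac hp:\ p>0,\ h>H(p),\ A_f(h,p)+B_f(h,p)<\infty\Big\}. \tag{8}
$$

We call $u_f$ the front velocity. The lag enters only through the domain of convergence of the transforms of the first run. When $u_f=u_0$, as it is without lag, $\ell(t)/t$ converges.

*Proof.* **Upper bound.** Take $(h,p)$ as in (8), so that $z>0$. Averaging over directions expresses $\langle e^{pX_f(t)}\rangle$ as the mean of a product of factors $\cosh pd_i(t)$, where $d_i(t)$ is the distance covered in run $i$ by time $t$. This mean is nondecreasing in $t$, and hence is at most $z\hat g\,e^{zt}$. Markov's inequality gives $g\le\rho_0z\hat g\,e^{ht-px}$. Summing the linear series,

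$$
\rho(x,t)\le\frac{\rho_0z\hat g}{1-\hat k}\,e^{ht-px}. \tag{9}
$$

Therefore $\limsup\ell/t\le u_f$.

**The bound $u_0$.** For $w<u_0$, the function $H(p)-wp$ is at least $\eta-\theta-wp$, and for $p>0$ it is also at least $(u_0-w)p$. Its infimum $\gamma$ over $p\ge0$ is thus positive. Since $W_f(0,0)\ge e^{-\theta}/2$, the Lemma gives $\liminf\ell/t\ge u_0$, uniformly in $f$.

**The bound $u_f$.** Let $u_0<u<u_f$ and choose $p'>0$ with $H(p')<up'$. By convexity and $H(0)>0$, there is a $p\in(0,p')$ with $H(p)=up$. The right derivative $w$ of $H$ at $p$ satisfies $w<u$. The tangent line at $p$ satisfies the hypothesis of the Lemma with $\gamma=p(u-w)>0$.

For $up<h<u_fp$, definition (8) forces $\hat g(h,p)=\infty$. Hence also $\hat g(up,p)=\infty$. Because $\langle e^{pX}\rangle\le1+e^p\sum_{j\ge0}e^{pj}\,\mathbb P(X\ge j)$, it follows that

$$\sum_{i,j\ge0}e^{p(j-ui)}W_f(j,i)=\infty .$$

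For any $\epsilon>0$, infinitely many terms of this series must exceed $e^{-\epsilon(i+j)}$. For these terms, $a=-\ln W_f(j,i)$ satisfies

$$(p+\epsilon)j\ge a+(up-\epsilon)i .$$

Moreover $i+a\to\infty$ along them, since $W_f(j,i)\to0$ as $j\to\infty$ for fixed $i$. Applying (7) with $t=C+a/(\gamma-\epsilon)$ gives

$$
\ell(i+t)\ge\Big[\frac{\gamma-\epsilon}{p+\epsilon}+w-\epsilon\Big]t+\Big[\frac{up-\epsilon}{p+\epsilon}\Big]i-C',
$$

with $C'$ independent of $i,j$. Both brackets tend to $u$ as $\epsilon\to0$, so $\limsup\ell/t\ge u$. ∎

Two further tools will be needed. First, let $N(x,t)$ be the linear solution with no lag and $\rho_0=1$, so that $N\le e^{(\eta-\theta)t}$. Let $Y=\pm D_1$ be the signed displacement in the first run. At time $t$ a line of descent is either still in that run, has left it by a birth, or has left it when the run ended. Sorting the linear solution accordingly gives

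$$
\begin{aligned}
\frac{\rho(x,t)}{\rho_0}\le\Big\langle&\mathbf 1_{T_1>t}\,e^{-\theta t}N(x-Y(t),0)+\eta\int_0^{\min(t,T_1)}e^{-\theta s}N(x-Y(s),t-s)\,ds\\
&+\mathbf 1_{T_1\le t}\,e^{-\theta T_1}N(x-Y(T_1),t-T_1)\Big\rangle .
\end{aligned}\tag{10}
$$

Second, suppose $|X_0(t)|\le vt$ for some $v$. Then $H(p)\le\eta-\theta+v|p|$, so $H$ is continuous and $u_0\le v$. Let $\lambda$ be the smallest minimiser of $H(p)/p$, with $\lambda=\infty$ if there is none. For $c,q>0$ define

$$
U(c,q)=\inf_{p>0}\frac{\max\{H(p),\,cp-q\}}p,\qquad U(c,\infty)=u_0. \tag{11}
$$

Being convex in $1/p$, the ratio $H(p)/p$ decreases strictly from $\infty$ to $u_0$ on $(0,\lambda)$, whereas $c-q/p$ increases. For finite $q$ it follows that

$$
U(c,q)>u_0\iff c>u_0+q/\lambda . \tag{12}
$$

In that case $U=c-q/p_1$, where $p_1$ is the unique root of $H(p)=cp-q$ in $(0,\lambda)$.

## III. EXAMPLES OF RUNS AND LAGS

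We shall use the abbreviation $\sigma_*=1-\theta/\eta$. By the *power law* we mean $\Psi(\tau)=[\tau_*/(\tau+\tau_*)]^\mu$ with $\mu>1$, which is superdiffusive for $\mu<2$.

### A. Bounded lags

Suppose $f$ is supported in $[0,\tau_0]$ and $\Psi(\tau_0)>0$. Since $D_1(s)\le D(\tau+s)$, for $z>0$ we have

$$A_f+B_f\le e^{z\tau_0}(A+B)/\Psi(\tau_0).$$

The right side is finite whenever $h>H(p)$, so $u_f=u_0$. A fixed lag therefore never changes the ultimate velocity, whatever the motion within a run.

### B. Constant speed

Let $D(s)=vs$, and let $S_f(t)=\int f(d\tau)\,\Psi(\tau+t)/\Psi(\tau)$ be the survival probability of the first run. Define

$$
b_f=\liminf_{t\to\infty}\frac{-\ln S_f(t)}t,\qquad b_*=\lim_{t\to\infty}\ \inf_\tau\ \frac1t\int_\tau^{\tau+t}\beta(\tau')\,d\tau', \tag{13}
$$

where the infimum is over $\tau$ with $\Psi(\tau)>0$. Thus $b_*$ is the lowest mean turning rate that can be sustained over long stretches of running time.

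**Theorem 2.** *For constant speed, $u_f=U(v,\theta+b_f)$. The largest velocity that any lag can produce is $U(v,\theta+b_*)$. The front velocity is therefore the same for all lags if and only if $b_*=\infty$ or*

$$
v\le u_0+(\theta+b_*)/\lambda . \tag{14}
$$

*Proof.* We have $A_f\le\int_0^\infty e^{(pv-z)s}S_f(s)\,ds$ and $B_f\le\langle e^{(pv-z)T_1}\rangle$, and both are finite if $pv-z<b_f$. If $pv-z>b_f$, then $B_f\ge\frac12\sup_te^{(pv-z)t}S_f(t)=\infty$. Now (8) gives the formula for $u_f$.

The function $S^*(t)=\sup_\tau\Psi(\tau+t)/\Psi(\tau)$ is submultiplicative. Hence $b_*=-\lim t^{-1}\ln S^*(t)$ exists, and $b_f\ge b_*$ for every $f$.

To attain equality, choose $\tau_n$ with $\Psi(\tau_n+n)/\Psi(\tau_n)\ge S^*(n)/2$, and let $f$ give $\tau_n$ a weight proportional to $n^{-2}$. Then $S_f(n)\ge\text{const}\times n^{-2}S^*(n)$, so $b_f=b_*$. The criterion follows from (12). ∎

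Write $b_0$ for the value of $b_f$ without lag, so that $b_*\le b_0$ and $U(v,\theta+b_0)=u_0$.

**Equilibrated lag.** Here $S_f(t)=\int_t^\infty\Psi/\langle T\rangle$, which gives $b_f\ge b_0$ and $u_f=u_0$. Together with Section III A, this proves the invariance stated in [2] for both lags in (1).

**Heavy tails and convergent turning rates.** If $b_*=b_0$, no lag changes the velocity. This covers every distribution with $b_0=0$, such as power laws and stretched exponentials. It also covers every distribution whose turning rate has a limit, such as the exponential and gamma distributions.

**A counterexample.** Let $\beta=0$ on the intervals $[n^3/\nu,(n^3+n)/\nu]$, $n\ge1$, and $\beta=\nu$ elsewhere. Then $\Psi(s)=\Psi_1(\nu s)$, where $\Psi_1(s)\le e^{-s/2}$ does not depend on $\nu$. Fix $p$ and take $\nu$ large. Integration by parts gives

$$
\eta A+B-1=\int_0^\infty\Psi(s)e^{-zs}\big[(\eta-z)\cosh pvs+pv\sinh pvs\big]\,ds .
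$$

At $z=2\eta$, this expression multiplied by $\nu$ tends to $-\eta\int_0^\infty\Psi_1<0$ as $\nu\to\infty$. Hence $u_0\le2\eta/p$ for large $\nu$. Since $p$ is arbitrary, $u_0\to0$.

Now let $f$ give the point $n^3/\nu$ a weight proportional to $n^{-2}$. Then $S_f(t)\ge\text{const}/(1+t)$, and $W_f(vs,s)\ge e^{-\theta s-O(\ln s)}$. Apply the Lemma with $(w,\gamma)=(0,\eta-\theta)$ and $s=\sigma t$, for any $\sigma<\sigma_*$. This yields $\liminf\ell/t\ge v\sigma_*$ for every $\nu$. Even at constant speed, a lag can thus increase the velocity by an arbitrarily large factor.

### C. Waiting before jumping

In the jump model [6], $D(s)=0$ for $s<T$ and $D(T)=vT$. Since $|X_0(t)|\le vt$, we have $u_0\le v$.

In equilibrium the current run has total duration $T$ with density $T\psi(T)/\langle T\rangle$, and $T_1$ is uniform on $(0,T)$. For $z>0$ we find $A_f\le1/z$ and

$$
B_f=\frac1{z\langle T\rangle}\int_0^\infty\psi(T)\,(1-e^{-zT})\cosh(pvT)\,dT, \tag{15}
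$$

which is finite exactly when $\langle e^{pvT}\rangle$ is finite.

**Exponential distribution.** For $\psi=\nu e^{-\nu\tau}$, Theorem 1 gives

$$u_f=\inf_{0<p<\nu/v}H(p)/p\ \ge\ v(\eta-\theta)/\nu .$$

Equilibration therefore changes the velocity whenever $\eta-\theta>\nu$, although the runs end at a constant rate.

**Power law.** Here $u_f=\infty$, and more precisely

$$
\lim_{t\to\infty}\frac{\ln\ell(t)}t=\frac{\eta-\theta}\mu . \tag{16}
$$

For the lower bound, let $y\ge v$. The first jump occurs before time $1$ and has length at least $y$ with probability $\Psi(y/v)/\langle T\rangle$. By symmetry of that jump and of the later motion,

$$W_f(y,1)\ge e^{-2\theta}\Psi(y/v)/(4\langle T\rangle).$$

Now apply the Lemma with $(w,\gamma)=(0,\eta-\theta)$ and $y=e^{ct}$, for any $0<c<(\eta-\theta)/\mu$.

For the upper bound, note that $N(x,t)=0$ for $x>vt$. For such $x$ only the last term of (10) survives, and

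$$\rho(x,t)\le\rho_0\,e^{(\eta-\theta)t}\,t\,\Psi(x/v-t)/\langle T\rangle .$$

This proves (16).

## IV. THE EFFECTS OF A VARYING SPEED

We now take power-law running times and let the speed depend on the completed fraction $\zeta=s/T$ of the run:

$$D(s)=T\int_0^{s/T}v(\zeta)\,d\zeta .$$

The profile $v(\zeta)\ge0$ is bounded and piecewise continuous, with essential supremum $v_{\max}>0$. Define

$$
V(\kappa)=\sup_{0<\zeta\le1}\frac1{(1-\kappa)\zeta}\int_{\kappa\zeta}^\zeta v(\zeta')\,d\zeta'\quad(0\le\kappa<1),\qquad V(1)=v_{\max}. \tag{17}
$$

The function $V$ is continuous on $[0,1]$. Indeed, $(1-\kappa)V(\kappa)$ is Lipschitz, and continuity at $\kappa=1$ follows by choosing $\zeta$ inside an interval on which $v$ is close to $v_{\max}$.

The supremum of the distance that a first run with lag $\tau_0$ can cover in time $s$ is

$$R(s,\tau_0)=s\,V\!\Big(\frac{\tau_0}{\tau_0+s}\Big),\qquad R(s,\infty)=v_{\max}s .$$

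This function is jointly continuous and homogeneous of degree one. An unlagged walker can average at most $\bar v=V(0)$, because it must pass through the beginning of each run. A walker with a long lag may instead be caught in the fastest part of a very long run.

**Theorem 3.** *Define*

$$
\xi(\alpha)=\sup_{0\le\sigma\le\sigma_*}\big[R(\sigma,\alpha)+m(\sigma)\big],\qquad m(\sigma)=\inf_{p>0}\frac{(1-\sigma)H(p)-\theta\sigma}p . \tag{18}
$$

*(i) For fixed lags with $t\to\infty$ and $\tau_0/t\to\alpha\in[0,\infty]$, we have $\ell(t)/t\to\xi(\alpha)$. In particular $\xi(0)=u_0$.*

*(ii) For the equilibrated lag, $\ell(t)/t\to u_{\rm eq}=\xi(\infty)=U(v_{\max},\theta)$.*

*(iii) Uniformly over all lags, $u_0-o(1)\le\ell(t)/t\le u_{\rm eq}+o(1)$. The velocity is independent of the lag if and only if $v_{\max}\le u_0+\theta/\lambda$.*

In (18), $\sigma$ is the fraction of time spent in the first run. The descendants use the remaining time to make up the loss $e^{-\theta\sigma t}$, and meanwhile advance by $m(\sigma)t$. Note that $m\ge0$ on $[0,\sigma_*]$, since $(1-\sigma)H(0)-\theta\sigma=\eta(\sigma_*-\sigma)$.

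*Proof.* **Upper bound.** Since $Y(s)\le R(s,\tau_0)$, Eq. (10) gives

$$\rho(x,t)\le\rho_0(2+\eta t)\sup_{0\le s\le t}e^{-\theta s}N\big(x-R(s,\tau_0),t-s\big).$$

By (9), $N(x,t)\le C_{h,p}\,e^{ht-px}$ whenever $p>0$ and $h>H(p)$. Put $x=(\xi(\alpha)+\epsilon)t$. For each $\sigma\in[0,1]$ there is such a pair $(h,p)$ with

$$(1-\sigma)h-\theta\sigma-p\,[\xi(\alpha)+\epsilon-R(\sigma,\alpha)]<0 .$$

For $\sigma\le\sigma_*$ this follows from (18). For $\sigma>\sigma_*$ it holds with $p$ small and $h$ close to $H(0)$.

The inequality persists, with a margin, under small changes of $\sigma$ and $\alpha$. Finitely many pairs therefore serve for all $\sigma=s/t\in[0,1]$, and $\rho(x,t)\to0$. Every lag satisfies $Y(s)\le R(s,\infty)$, so the same argument gives $\ell/t\le\xi(\infty)+o(1)$ uniformly in $f$.

**Seeds.** We claim that for fixed $\sigma\in(0,1]$ and $\epsilon>0$,

$$
W_f\big([R(\sigma,\alpha)-\epsilon]t,\ \sigma t\big)\ge e^{-\theta\sigma t-O(\ln t)}. \tag{19}
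$$

Let $\kappa=\tau_0/(\tau_0+\sigma t)$, which tends to $\kappa_\infty=\alpha/(\alpha+\sigma)$. There is an interval $[\zeta_1,\zeta_2]\subset(0,1)$ such that the mean of $v$ over $[\kappa\zeta,\zeta]$ exceeds $V(\kappa_\infty)-\epsilon$ for all $\zeta\in[\zeta_1,\zeta_2]$ and all $\kappa<1$ near $\kappa_\infty$. For $\kappa_\infty<1$ this follows from continuity of the mean. For $\kappa_\infty=1$ it follows from piecewise continuity of $v$.

Suppose $T=(\tau_0+\sigma t)/\zeta$ with $\zeta\in[\zeta_1,\zeta_2]$. The first run then covers at least $[R(\sigma,\alpha)-\epsilon]t$ by time $\sigma t$, and for large $t$ it lasts beyond $\sigma t+1$. Given $T>\tau_0$, such durations have probability at least

$$\text{const}\times\frac{\Psi(\tau_0+\sigma t)}{\Psi(\tau_0)}\ge\text{const}\times t^{-\mu},$$

uniformly in $\tau_0$. This proves (19).

In equilibrium, initial running times above $t^2$ have probability of order $t^{-2(\mu-1)}$. For them $\kappa\to1$, so (19) holds with $\alpha=\infty$.

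**Lower bound.** Let $0<\sigma'<\sigma\le\sigma_*$. The pair

$$w=\frac{m(\sigma)}{1-\sigma},\qquad\gamma=\frac{\theta\sigma}{1-\sigma}$$

satisfies the hypothesis of the Lemma. Use the seed (19) at time $\sigma't$, for which $a=\theta\sigma't+O(\ln t)$. Since $\theta\sigma'/(1-\sigma')<\gamma$, the remaining time $(1-\sigma')t$ meets the condition in (7) when $\epsilon$ is small and $t$ is large. Hence

$$\liminf\ell/t\ge R(\sigma',\alpha)+(1-\sigma')w .$$

Now let $\sigma'\to\sigma$. The term $\sigma=0$ of (18) equals $u_0$ and is covered by the uniform lower bound in the proof of Theorem 1. This proves (i) and the convergence in (ii).

**The equilibrated velocity.** If $h>v_{\max}p-\theta$, then $A_f+B_f<\infty$ because $D_1(s)\le v_{\max}s$. If $h<v_{\max}p-\theta$, then (19) with $\sigma=1$ gives $\hat g=\infty$. Theorem 1 now yields $u_{\rm eq}=U(v_{\max},\theta)$, and (12) completes (iii). ∎

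### A. Which profiles remember the lag?

Applying (19) without lag shows that $\hat k=\infty$ for $h<\bar vp-\theta$. Hence

$$
H(p)\ge\max\{\eta,\bar vp\}-\theta\qquad(p\ge0). \tag{20}
$$

The equality $\bar v=v_{\max}$ holds exactly when $v(0^+)=v_{\max}$, that is, when runs are fastest at their start. In that case (20) gives $u_{\rm eq}=u_0$. This includes the constant-speed walkers of [2], for which invariance thus holds even when the lag grows with the observation time.

Otherwise $\bar v<v_{\max}$. We have $u_0\le\bar v$, while the term $\sigma=\sigma_*$ in (18) gives $u_{\rm eq}\ge v_{\max}\sigma_*$. Therefore

$$
u_{\rm eq}>u_0\qquad\text{whenever}\qquad\theta/\eta<1-\bar v/v_{\max}. \tag{21}
$$

*The front velocity is independent of ageing for all $\eta>\theta>0$ if and only if runs are fastest at their start.*

### B. Slow reactions

The trajectory becomes explicit when walkers turn much more often than they divide. Let $\tau_*\to0$ at fixed $\eta$ and $\theta$, after taking the limit in Theorem 3.

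By the law of large numbers, $X_0(s)\to0$ in probability. At $p=\eta/\bar v$ and $z>\eta$, the integrand defining $\hat k$ is at most $\eta e^{-(z-\eta)s}$. Dominated convergence gives $\hat k\to\eta/z<1$, and hence $H(\eta/\bar v)\to\eta-\theta$.

Choosing $p=\eta/\bar v$ in (18) bounds $m$ from above, and (20) bounds it from below. Together these give $m(\sigma)\to\bar v(\sigma_*-\sigma)$ uniformly, so that

$$
\xi(\alpha)\to\max_{0\le\sigma\le\sigma_*}\big[R(\sigma,\alpha)+\bar v(\sigma_*-\sigma)\big],\qquad\frac{u_{\rm eq}}{u_0}\to\frac{v_{\max}}{\bar v}. \tag{22}
$$

In this limit the front is affected at every stopping rate $\theta<\eta$, provided $\bar v<v_{\max}$.

Consider the walks of Albers and Radons [4] with $D(s)=\bar vT(s/T)^\chi$ and $\chi>1$. Here $v_{\max}=\chi\bar v$ and $V(\kappa)=\bar v(1-\kappa^\chi)/(1-\kappa)$. The maximum in (22) is attained at $\sigma=\sigma_*$, and

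$$
\ell(t)\simeq\bar v\sigma_*t+\bar v\tau_0\Big[1-\Big(1+\frac{\sigma_*t}{\tau_0}\Big)^{1-\chi}\Big]. \tag{23}
$$

The front moves $\chi$ times faster than an unlagged one while $t\ll\tau_0$. It then slows to the unlagged velocity, with a lead that approaches $\bar v\tau_0$. The equilibrated front keeps the higher velocity. For uniform acceleration ($\chi=2$) the velocity is doubled.

Table I collects the results for the two lags in (1).

| Motion | Running times | No lag or fixed lag | Equilibrated lag |
|---|---|---|---|
| Constant speed | any with finite mean | $u_0$ | $u_0$ |
| Profile $v(\zeta)$ | power law | $u_0$ | $U(v_{\max},\theta)$ |
| Wait, then jump | exponential | $u_0$ | $\inf_{0<p<\nu/v}H(p)/p$ |
| Wait, then jump | power law | $u_0$ | $\ln\ell\sim(\eta-\theta)t/\mu$ |

*Table I. Long-time front velocity. In each row, $H$ and $u_0$ are those of the corresponding unlagged walk.*

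## V. DISCUSSION AND CONCLUSION

Ageing enters the front velocity through one extra constraint in (8): the transforms of the first run must converge. For constant speed and the two lags in (1), this constraint never changes the result, which explains the invariance found in [2]. For other lags, or other motion within a run, it can raise the velocity by an arbitrary factor or make it infinite. The ageing terms carry the factor $e^{-\theta t}$ in all of these cases, so that factor alone does not decide the question.

This matters when a front is used to measure mortality. Suppose an equilibrated population of slowly reacting walkers with $\chi>1$ is analysed with the unlagged formula $u=\bar v(1-\theta/\eta)$. The inferred death rate is then too small by $(\chi-1)(\eta-\theta)$. Comparison with single-particle data would attribute this deficit to bleaching or damage, even if neither occurs. The MSD exponent gives no warning, since for these walks it does not depend on $\chi$ [5].

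Two limitations should be noted. First, Theorem 1 identifies the upper limit of $\ell(t)/t$. We have shown convergence when $u_f=u_0$ and in the settings of Theorem 3, but not for every lag. Second, like [2,3], we have described the mean density. The seeds are exponentially rare, and in a finite sample the original walkers have all stopped after a time logarithmic in their number. We expect the faster motion to be a transient in such samples, and determining its duration requires a stochastic treatment.

## APPENDIX: DERIVATION OF THE LEMMA

The proof combines truncation of the kernel, as in [7,8], with Cramér's exponential change of measure [16].

Since $\mathbb P(X_0(s)\ge0)\ge\frac12$ and $\rho$ is nonincreasing in $x$, Eq. (2) implies

$$
\rho(x,t)\ge\frac\eta2\int_0^te^{-\theta(t-t')}F(\rho(x,t'))\,dt'. \tag{A1}
$$

We say that $(y,s)$ *has level* $r$ if $\rho(y,t)\ge r$ for all $t\in[s,s+1]$.

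### 1. Truncation

For $M\ge2$, let $k_M$ be $(1-1/M)k$ restricted to $s\le M$ and $|y|\le M$. The equation

$$\int e^{-H_M(p)s+py}\,k_M(ds,dy)=1$$

defines a smooth, even, convex function $H_M$. By monotone convergence, $H_M\uparrow H$ pointwise.

We claim that there are $M$ and $p\ge0$ such that

$$
w_1:=H_M'(p)\ge w-\epsilon/2,\qquad H_M(p)-pw_1>\gamma-\epsilon/2. \tag{A2}
$$

Put $w'=w-\epsilon/2$. If $w'\le0$, take $p=0$ and $M$ large.

If $w'>0$, let $G_M(p)=H_M(p)-pw'$. For $p\ge0$ this increases with $M$ to a limit of at least $\gamma+p\epsilon/2$. Hence there is a $p_2>0$ with $G_M(p_2)>H(0)\ge G_M(0)$ for all large $M$. By convexity, $G_M(p)\to\infty$ as $p\to\infty$ for these $M$.

The sets $\{p\ge0:G_M(p)\le\gamma-\epsilon/2\}$ are then compact and decreasing, with empty intersection. They are therefore empty for large $M$. Since $G_M'(0)=-w'<0$, the minimum of $G_M$ is attained at some $p>0$, where $H_M'(p)=w'$. This proves (A2).

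### 2. One stage of growth

With $h=H_M(p)$, the measure $e^{-hs+py}k_M(ds,dy)$ is a probability distribution. Its means satisfy $\bar s>0$ and $\bar y=w_1\bar s$, as one sees by differentiating the equation for $H_M$.

For $\epsilon'>0$, let $\mathcal B$ be the box $|s-n\bar s|\le\epsilon'n$, $|y-n\bar y|\le\epsilon'n$. The law of large numbers gives, for large $n$,

$$
k_M^{*n}(\mathcal B)\ge\tfrac12\exp\big[n\bar s(h-pw_1)-(|h|+p)\epsilon'n\big]. \tag{A3}
$$

Choose $r_M>0$ such that $F(r)\ge(1-1/M)r$ for $r\le r_M$, and set $r_1=r_M(\theta/\eta)^n$. Suppose $(y,s)$ has level $r\le r_1$. Define

$$q_0(x,t)=r\,\mathbf 1\{x\le y,\ s\le t\le s+1\},\qquad q_j=k_M*q_{j-1}.$$

The kernel $k$ has total mass $\eta/\theta$, so $q_j\le r_M$ for $j\le n$. Induction in (2) then gives $\rho\ge q_j$ for $j\le n$.

Set $L=n(\bar s+\epsilon')+1$, and insert $F(\rho)\ge q_n/2$ into (A1). For $t\in[s+L,s+L+1]$ we obtain

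$$
\rho\big(y+n(\bar y-\epsilon'),t\big)\ge\frac\eta4\,r\,e^{-\theta(2\epsilon'n+2)}\,k_M^{*n}(\mathcal B).
$$

By (A2) and (A3), we can fix $\epsilon'$ small and then $n$ large so that the right side is at least $re^{(\gamma-\epsilon)L}$, and also $n(\bar y-\epsilon')\ge(w-\epsilon)L$. We conclude that if $(y,s)$ has any level $r$, then

$$
\big(y+(w-\epsilon)L,\ s+L\big)\ \text{ has level }\ e^{(\gamma-\epsilon)L}\min(r,r_1). \tag{A4}
$$

### 3. Reaching the front level

If $(y,s)$ has level $r_1$, then (A1) shows that $(y,s+s')$ has level $r_2=\frac\eta2e^{-\theta(L+2)}F(r_1)>0$ for every $s'\in[1,L+1]$.

Now suppose $(y,s)$ has level $r_2$. Then $\rho(y+x,s+1+t)$ is a supersolution of (2) with $g$ replaced by

$$\tilde g(x,t)=\eta F(r_2)\int_t^{t+1}e^{-\theta s'}\,\mathbb P(X_0(s')\ge x)\,ds'.$$

It therefore dominates the corresponding solution $\tilde\rho$. As $x\to-\infty$, monotone convergence shows that $\tilde\rho(x,t)$ increases to a solution of

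$$\frac{d\bar\rho}{dt}=\eta F(\bar\rho)-\theta\bar\rho,\qquad\bar\rho(0)>0 .$$

This solution exceeds $\rho_c$ at some finite time. Hence there are constants $C_1,C_2$ such that level $r_2$ at $(y,s)$ implies $\rho(y-C_2,s+C_1)\ge\rho_c$.

### 4. From the seed to the front

There is a $c>0$ such that $F(r)\ge cr$ on $[0,\rho_0]$, and we have $g\le\min(\rho,\rho_0)$. If $W_f(y,s)\ge e^{-a}$, Eq. (A1) therefore shows that $(y,s+1)$ has level $c'e^{-a}$, with $c'=\frac\eta2e^{-2\theta}c\rho_0$.

Write $t=1+JL+s'+C_1$, with $J$ an integer and $s'\in[1,L+1)$. After $J$ applications of (A4), the point $(y+(w-\epsilon)JL,\ s+1+JL)$ has level

$$\min\{c'e^{-a+(\gamma-\epsilon)JL},\ r_1\}.$$

If $C$ is large enough and $t\ge C+a/(\gamma-\epsilon)$, then $J\ge0$ and this level equals $r_1$. Step 3 now gives

$$\ell(s+t)\ge y+(w-\epsilon)JL-C_2 .$$

Since $t-JL$ is bounded, (7) follows. None of the constants depends on $f,y,s$ or $a$. ∎
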